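\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Lotka--Volterra systems conditioned to non-extinction]
{Stochastic Lotka--Volterra systems conditioned to non-extinction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattiaux and M\'el\'eard on the long time behavior of a
two-type stochastic Lotka--Volterra system conditioned to non-extinction. We work on the closed
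quadrant, where the system is a Girsanov transform of two independent critical Feller diffusions.
The laws of the latter are Poisson mixtures, and it follows quickly that the transition semigroup
is compact on bounded functions. One Perron--Frobenius argument then gives the quasi-stationary
distributions of the interior and of both axes, and the Markov property decides between a dominant
type and coexistence. No boundary estimate and no symmetry of the coefficients are needed. The
proof covers the critical case and corrects two points of the original statement.
\end{abstract}

\maketitle

\section{\bf Introduction.}

This paper is about the fate of two interacting species which are bound to die out, but which are
observed at a late time at which at least one of them is still present. Their sizes form the
stochastic Lotka--Volterra process (SLVP) $Z=(Z^1,Z^2)$, the solution in $\R_+^2$ of
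\begin{equation}\label{SLVP}
dZ^i_t=\sqrt{\gamma_iZ^i_t}\,dB^i_t+b_i(Z_t)\,dt,\qquad
b_i(z)=z_i(r_i-c_{i1}z_1-c_{i2}z_2),\qquad i=1,2 .
\end{equation}
Here $B^1,B^2$ are independent Brownian motions, $\gamma_i>0$, $c_{ii}>0$, and $r_i,c_{12},c_{21}$
are real. Writing $c^-=\max(-c,0)$, we assume only that
\begin{equation}\label{H}
c_{12}^-\,c_{21}^-<c_{11}c_{22}.
\end{equation}
This holds in the \emph{competition case} $c_{12},c_{21}>0$, and in the \emph{weak cooperation case}
$c_{12},c_{21}<0$, $c_{12}c_{21}<c_{11}c_{22}$. Apart from the origin, the quadrant consists of
\[
D_0=(0,\infty)^2,\qquad D_1=(0,\infty)\times\{0\},\qquad D_2=\{0\}\times(0,\infty).
\]
On $D_1$ and $D_2$ the surviving type is a logistic Feller diffusion. We denote by $T_0$ the hitting
time of the origin and by $\tau$ the exit time from $D_0$. A \emph{quasi-stationary distribution} (QSD)
of a killed process is an initial law which is preserved under conditioning on survival. Under such
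a law the killing time is exponential, and its parameter is called the \emph{killing rate}.

\medskip
The logistic Feller diffusion was treated in \cite{Cat}. Building on that work, Cattiaux and
M\'el\'eard \cite{CM} described the SLVP conditioned on $T_0>t$, in the two cases above and under
the balance condition $c_{12}\gamma_2=c_{21}\gamma_1$. This condition makes the process reversible
in $D_0$, and their proof rests on the spectral theory of a Schr\"odinger operator with a singular
potential. For the process killed at $\tau$, the balance condition has since been removed.
Champagnat and Villemonais \cite{CVgen,CVlyap} use pairs of Lyapunov functions, together with local
Doeblin and Harnack conditions. Hening, Qi, Shen and Yi \cite{HQSY} use a Liouville transform,
weighted Sobolev spaces and parabolic regularity. To condition on $T_0>t$, one must still combine
these results with the one-dimensional theory; see \cite[Remark 1]{CVlyap}, and \cite{BCOV,CVred}
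for general results on reducible state spaces.

The proofs in \cite{CM,CVgen,CVlyap,HQSY} kill the process on the axes, where its noise degenerates,
and must then control it near them. We avoid this work by not killing it. The ratio
$b_i(z)/\sqrt{\gamma_iz_i}$ of drift to noise is continuous on the \emph{closed} quadrant, so
Girsanov's theorem removes the drift even across the extinction times. What remains is a process
with explicit transition probabilities, and from them we read that the semigroup of $Z$ is compact
(Proposition \ref{compact}). The three killed semigroups are its diagonal blocks, so they are compact
too. Beyond stochastic calculus and the law of the critical Feller diffusion, the proof uses only
textbook facts on compact operators. It borrows no result on quasi-stationarity, even in dimension one.

Several ingredients are classical. Changing the drift of a branching diffusion by Girsanov's
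theorem goes back at least to Dawson \cite{Daw}; in \cite{CM} it serves, up to time $\tau$, to
compare the SLVP with independent logistic diffusions. Lemma \ref{PF} is a form of the theorems of
Jentzsch \cite{Jen} and Krein--Rutman \cite{KR}, with its proof included. The general plan of drawing
compactness from a Lyapunov function and local regularity is that of Ferr\'e, Rousset and Stoltz
\cite{FRS}; see also \cite{GNW,Vil}, and \cite{LZZ} for one-type branching processes. The
decomposition at time $\tau$ is taken from \cite{CM}, and the three regimes to which it leads appear
in abstract form in \cite{CVred}.

\medskip
Here is the result. Measures always converge in total variation.

\begin{theorem}\label{main}
Assume \eqref{H}.

\smallskip\noindent
1) The SLVP is defined for all times, and $T_0<\infty$ almost surely.

\smallskip\noindent
2) For $i=0,1,2$, the process killed on leaving $D_i$ has a unique QSD $\nu_i$, with killing rate
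$\lambda_i>0$, and $\PP_\mu(Z_t\in\cdot\mid Z_t\in D_i)\to\nu_i$ for every law $\mu$ on $D_i$. In
particular, $\PP_z(Z_t\in\cdot\mid T_0>t)\to\nu_i$ for $z\in D_i$, $i=1,2$.

\smallskip\noindent
3) For $z\in D_0$, the law $\PP_z(Z_t\in\cdot\mid T_0>t)$ converges to a QSD $m_z$ of the process
killed at $T_0$. It is described as follows, with $\lambda_*=\min(\lambda_1,\lambda_2)$.
\begin{itemize}
\item \textbf{One type survives} if $\lambda_0\ge\lambda_*$. Then $m_z=\nu_1$ when
$\lambda_1<\lambda_2$, and $m_z=\nu_2$ when $\lambda_2<\lambda_1$. When $\lambda_1=\lambda_2$, $m_z$
is a mixture of $\nu_1$ and $\nu_2$ with positive weights, given in Theorem \ref{asymp}.
\item \textbf{The types coexist with positive probability} if $\lambda_0<\lambda_*$. Then $m_z$ does
not depend on $z$ and equals
\begin{equation}\label{coex}
m=\frac1{\E_\pi[e^{\lambda_0T_0}]}\Big(\nu_0+\lambda_0\int_0^\infty e^{\lambda_0u}\,
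\PP_\pi(Z_u\in\cdot\,,\,T_0>u)\,du\Big),
\end{equation}
where $\pi$ is the law of $Z_\tau$ under $\PP_{\nu_0}$. It charges each of $D_0,D_1,D_2$.
\end{itemize}

\noindent
4) In the competition case $\lambda_0>\lambda_1+\lambda_2$, so that one type survives.
\end{theorem}

The rates $\lambda_0,\lambda_1,\lambda_2$ are called $\lambda_1,\lambda_{1,1},\lambda_{1,2}$ in
\cite{CM}. Theorem \ref{main} includes the critical case $\lambda_0=\lambda_*$, which is left open
there. It contains Theorems 1.1 and 4.1 of \cite{CM} (we refer to the arXiv version), except for two
assertions which are false as printed and which it replaces.
\begin{itemize}
\item The limit is said in \cite{CM} never to depend on $z\in D_0$. It does depend on $z$ when
$\lambda_1=\lambda_2<\lambda_0$ (Remark \ref{tie}), and only then.
\item In the coexistence case, \cite{CM} writes $m$ as a combination of $\nu_0,\nu_1,\nu_2$. But
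given $T_0>t$, the exit from $D_0$ occurs after time $t-O(1)$, which leaves the survivor too little
time to relax to $\nu_1$ or $\nu_2$. Appendix \ref{appB} shows that $m$ is never such a combination.
\end{itemize}

Parts 1) and 2) are proved in Sections \ref{sec2} and \ref{sec3}, and parts 3) and 4) in Section
\ref{sec4}. The Perron--Frobenius lemma is in Appendix \ref{appA}. Appendix \ref{appB} plays no role
in the proof.

\section{\bf Existence of the SLVP and compactness of its semigroup.}\label{sec2}

Kernels act on bounded complex Borel functions, with the supremum norm. For a measure, $\|\cdot\|$ is
the total variation norm. The constant $C$ may change from line to line.

The drift in \eqref{SLVP} is locally Lipschitz, and the noise of $Z^i$ is a $\frac12$-H\"older
function of $Z^i$ alone. By the Yamada--Watanabe theorem \cite{YW}, such a system has a pathwise
unique strong solution up to explosion, and this solution is strong Markov. Both coefficients of
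$Z^i$ vanish with $Z^i$, so a coordinate which reaches $0$ stays there. The generator is
$L=\sum_i\big(\frac{\gamma_i}2z_i\partial_i^2+b_i\partial_i\big)$.

By \eqref{H} we can choose $a_1>c_{21}^-$ and $a_2>c_{12}^-$ with $a_1a_2<c_{11}c_{22}$. Set
\[
V(z)=a_1z_1+a_2z_2,\qquad \zeta_R=\inf\{t:V(Z_t)\ge R\}.
\]

\begin{lemma}\label{lyap}
The SLVP does not explode. There are $\kappa,C_0>0$ such that, for all $z\in\R_+^2$ and $t,R>0$,
\begin{equation}\label{bounds}
\PP_z(\zeta_R\le t)\le\frac{V(z)+C_0t}{R},\qquad \E_zV(Z_t)\le\frac1{\kappa t}+C_0t .
\end{equation}
\end{lemma}

\begin{proof}
On $\R_+^2$ we have $\sum_{i,j}a_ic_{ij}z_iz_j\ge a_1c_{11}z_1^2+a_2c_{22}z_2^2-2a_1a_2z_1z_2$, and the
last form is positive definite. Hence $LV\le C_0-\kappa V^2$ for some $\kappa,C_0>0$. It\^o's formula
gives $\E_zV(Z_{t\wedge\zeta_R})\le V(z)+C_0t$, which implies the first bound and excludes explosion.
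Next,
\[
(\partial_t+L)(t^2V)\le 2tV-\kappa t^2V^2+C_0t^2\le \kappa^{-1}+C_0t^2 .
\]
It\^o's formula up to $t\wedge\zeta_R$ and Fatou's lemma give $t^2\,\E_zV(Z_t)\le t/\kappa+C_0t^3$.
\end{proof}

Let $(P_t)$ be the transition semigroup of $Z$ on the closed quadrant, without any killing. The next
proposition contains everything we need to know about it.

\begin{proposition}\label{compact}
Let $t>0$.
\begin{enumerate}
\item[(i)] For $z\in D_i$, the restriction of $P_t(z,\cdot)$ to $D_i$ is equivalent to the Lebesgue
measure of $D_i$. Moreover $P_t(z,\{0\})>0$ for all $z$, and $P_t(z,D_1),P_t(z,D_2)>0$ for $z\in D_0$.
\item[(ii)] The operator $P_t$ is compact, and its range consists of continuous functions on $\R_+^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\QQ_z$ and $(Q_t)$ refer to the solution of \eqref{SLVP} with $b=0$. Its coordinates are
independent critical Feller diffusions, with Laplace transforms
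$u\mapsto\exp\big(-z_iu/(1+\gamma_iut/2)\big)$ at time $t$ \cite[Ch.~XI, \S1]{RY}. Thus, with
$k_i=2/(\gamma_it)$, the variable $Z^i_t$ is the sum of a Poisson$(k_iz_i)$ number of independent
exponential variables of parameter $k_i$. In other words,
\begin{equation}\label{poisson}
Q_tf(z)=\sum_{n\in\N^2}p_n(z)\,\Gamma_n(f),\qquad
p_n(z)=\prod_{i=1,2}e^{-k_iz_i}\frac{(k_iz_i)^{n_i}}{n_i!},
\end{equation}
where $\Gamma_n$ is the product of the Gamma$(n_i,k_i)$ laws (the mass at $0$ if $n_i=0$), which does
not depend on $z$. Under $\QQ_z$ the process $V(Z)$ is a nonnegative local martingale, so the first
bound in \eqref{bounds} holds for $\QQ_z$ as well.

The function $\theta_i(z)=\sqrt{z_i/\gamma_i}\,(r_i-c_{i1}z_1-c_{i2}z_2)$ satisfies
$b_i=\sqrt{\gamma_iz_i}\,\theta_i$, and $\Theta_R=\sup_{\{V\le R\}}|\theta|$ is finite. By Girsanov's
theorem and uniqueness in law, for bounded $f$,
\begin{equation}\label{girsanov}
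\E_z[f(Z_t);\,t<\zeta_R]=\E^{\QQ}_z[M_tf(Z_t);\,t<\zeta_R],
\end{equation}
where $M>0$ is the exponential martingale of $\int_0^{\cdot\wedge\zeta_R}\theta(Z)\cdot dB$. Letting
$R\to\infty$, we see that $P_t(z,\cdot)$ and $Q_t(z,\cdot)$ have the same null sets. So (i) follows
from \eqref{poisson}.

For (ii), let $K=\{V\le a\}$ with $a>0$. Since $\E^\QQ_z(M_s-1)^2\le e^{\Theta_R^2s}-1$, we get from
\eqref{girsanov} and \eqref{bounds}
\[
\|\one_K(P_s-Q_s)\|\le\big(e^{\Theta_R^2s}-1\big)^{1/2}+\frac{2(a+C_0s)}R .
\]
Choosing $R$ large and then $s$ small shows that the left side tends to $0$ with $s$. Hence
$\one_KP_t=\one_KP_sP_{t-s}$ is the norm limit of $\one_KQ_sP_{t-s}$. Now $\sum_np_n=1$ uniformly on
$K$, so by \eqref{poisson} $\one_KQ_s$ is a norm limit of finite rank operators, whose ranges consist
of functions continuous on $K$. Therefore $\one_KP_t$ is compact and $P_tf$ is continuous on $K$, for
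every $a$. Finally, by the second bound in \eqref{bounds},
\[
\|P_{2t}-P_t\one_KP_t\|\le\sup_zP_t(z,K^c)\le\frac1a\Big(\frac1{\kappa t}+C_0t\Big)
\xrightarrow[a\to\infty]{}0 .
\]
So $P_{2t}$ is compact for every $t>0$.
\end{proof}

\begin{corollary}\label{extinction}
The quantity $\sup_z\PP_z(T_0>t)$ tends to $0$ exponentially fast.
\end{corollary}

\begin{proof}
By \eqref{bounds} there is a compact set $K$ with $P_1(z,K)\ge\frac12$ for all $z$. The function
$P_1(\cdot,\{0\})$ is continuous and positive, so it is at least some $\varepsilon>0$ on $K$. Hence
$\sup_z\PP_z(T_0>2n)\le(1-\varepsilon/2)^n$.
\end{proof}

\section{\bf Existence and uniqueness of the quasi-stationary distributions in $D_0$, $D_1$, $D_2$.}
\label{sec3}

Once it has left $D_i$, the process never returns. So the semigroup $P^i_t$ of the process killed on
leaving $D_i$ is just the restriction of the kernel $P_t$ to $D_i\times D_i$.

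\begin{theorem}\label{qsd}
For $i=0,1,2$, there are $\lambda_i>0$, a probability $\nu_i$ on $D_i$ and a bounded continuous
function $\eta_i>0$ on $D_i$ such that $\nu_iP^i_t=e^{-\lambda_it}\nu_i$,
$P^i_t\eta_i=e^{-\lambda_it}\eta_i$ and, for some $C,\delta>0$,
\begin{equation}\label{gap}
\big\|e^{\lambda_it}P^i_t(z,\cdot)-\eta_i(z)\nu_i\big\|\le Ce^{-\delta t},\qquad z\in D_i,\ t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma \ref{PF} to $T=P^i_1$. By Proposition \ref{compact}, $T$ is compact and the measures
$T(z,\cdot)$ all have the same null sets. If $K\subset D_i$ is compact and of positive Lebesgue
measure, then $T\one_K$ is continuous and positive, hence at least some $c>0$ on $K$. The lemma
provides $\rho,\nu_i,\eta_i$. The function $\eta_i=T\eta_i/\rho$ is continuous, and
$\rho=\nu_i(T1)<1$ because the origin is reached with positive probability. Setting
$\rho=e^{-\lambda_i}$, we have \eqref{gap} at integer times.

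The operator $P^i_t$ commutes with $T$, hence with the limit $f\mapsto\nu_i(f)\eta_i$ of
$\rho^{-n}T^n$. This gives $P^i_t\eta_i=c(t)\eta_i$ and $\nu_iP^i_t=c(t)\nu_i$, with
$c(t)=\nu_i(P^i_t1)$. The function $c$ is multiplicative and nonincreasing, and $c(1)=\rho$, so
$c(t)=e^{-\lambda_it}$. Applying $e^{\lambda_is}P^i_s$, $0\le s<1$, extends \eqref{gap} to all times.
\end{proof}

For any law $\mu$ on $D_i$, \eqref{gap} gives $e^{\lambda_it}\mu P^i_t\to\mu(\eta_i)\nu_i$, and
$\mu(\eta_i)>0$. So the conditioned law tends to $\nu_i$, which is therefore the only QSD. Together
with Lemma \ref{lyap} and Corollary \ref{extinction}, this proves parts 1) and 2) of Theorem \ref{main}.

\section{\bf Equilibria conditioned to non-extinction: dominant type or coexistence.}\label{sec4}

Let $S_t(z,\cdot)=\PP_z(Z_t\in\cdot\,,\,T_0>t)$. Let $I$ be the set of $i\in\{1,2\}$ with
$\lambda_i=\lambda_*$, and extend $\eta_i$ by $0$ outside $D_i$. Recall that $\pi$ is the law of
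$Z_\tau$ under $\PP_{\nu_0}$.

\begin{theorem}\label{asymp}
Let $z\in D_0$ and $t\to\infty$.
\begin{enumerate}
\item[(a)] If $\lambda_0>\lambda_*$, then
$e^{\lambda_*t}S_t(z,\cdot)\to\sum_{i\in I}w_i(z)\,\nu_i$, where
$w_i(z)=\E_z[e^{\lambda_*\tau}\eta_i(Z_\tau)]$.
\item[(b)] If $\lambda_0=\lambda_*$, then
$t^{-1}e^{\lambda_0t}S_t(z,\cdot)\to\lambda_0\,\eta_0(z)\sum_{i\in I}\pi(\eta_i)\,\nu_i$.
\item[(c)] If $\lambda_0<\lambda_*$, then
$e^{\lambda_0t}S_t(z,\cdot)\to\eta_0(z)\big(\nu_0+\lambda_0\int_0^\infty e^{\lambda_0u}\,\pi S_u\,du\big)$.
\end{enumerate}
The weights $w_i(z)$ and $\pi(\eta_i)$ are positive.
\end{theorem}

\begin{proof}
The strong Markov property gives
\begin{equation}\label{decomp}
S_t(z,\cdot)=P^0_t(z,\cdot)+\E_z\big[S_{t-\tau}(Z_\tau,\cdot);\,\tau\le t\big].
\end{equation}
By \eqref{gap} on the two axes, uniformly in $y\in\partial D_0$,
\begin{equation}\label{axes}
\|S_u(y,\cdot)\|\le Ce^{-\lambda_*u},\qquad
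e^{\lambda_*u}S_u(y,\cdot)\xrightarrow[u\to\infty]{}\sum_{i\in I}\eta_i(y)\,\nu_i .
\end{equation}
The weights are positive because $\PP_z(Z_\tau\in D_i)\ge P_1(z,D_i)>0$ for $i=1,2$ and all $z\in D_0$.

Suppose $\lambda_0>\lambda_*$. By \eqref{gap}, $\PP_z(\tau>t)\le Ce^{-\lambda_0t}$, so
$\sup_z\E_ze^{\lambda_*\tau}<\infty$. Then (a) follows from \eqref{decomp} and \eqref{axes} by
dominated convergence.

Suppose $\lambda_0\le\lambda_*$, and write $\delta_z=\eta_0(z)\nu_0+\sigma$. The part $\nu_0$ can be
computed exactly. The Markov property and $\nu_0P^0_s=e^{-\lambda_0s}\nu_0$ give
$\PP_{\nu_0}(\tau>s,\,Z_\tau\in\cdot)=e^{-\lambda_0s}\pi$, so \eqref{decomp} becomes
\begin{equation}\label{exact}
e^{\lambda_0t}\,\nu_0S_t=\nu_0+\lambda_0\int_0^te^{\lambda_0u}\,\pi S_u\,du .
\end{equation}
By \eqref{axes}, the integral converges in case (c), and its quotient by $t$ tends to
$\sum_{i\in I}\pi(\eta_i)\nu_i$ in case (b).

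The signed measure $\sigma$ is a remainder, since $\|\sigma P^0_s\|\le Ce^{-(\lambda_0+\delta)s}$ by
\eqref{gap}. Integrate \eqref{decomp} against $\sigma$ and split the last term according to the
integer $k\ge0$ with $k<\tau\le k+1$. By the Markov property at time $k$ and \eqref{axes}, the $k$-th
piece has norm at most $C\|\sigma P^0_k\|\,e^{-\lambda_*(t-k-1)}$. Therefore
\[
e^{\lambda_0t}\|\sigma S_t\|\le Ce^{-\delta t}
+C\sum_{0\le k\le t}e^{-\delta k}\,e^{-(\lambda_*-\lambda_0)(t-k)} .
\]
This is bounded in case (b) and tends to $0$ in case (c), which proves both.
\end{proof}

Dividing by the total mass, we find that $\mu_t=\PP_z(Z_t\in\cdot\mid T_0>t)$ converges to the law
$m_z$ described in Theorem \ref{main}; the mass of the right side of \eqref{exact} tends to
$\E_\pi[e^{\lambda_0T_0}]$. Letting $t\to\infty$ in $\mu_tS_s=\mu_t(S_s1)\,\mu_{t+s}$ shows that $m_z$
is a QSD. This proves part 3). It remains to compare the killing rates.

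\begin{proposition}\label{rates}
If $c_{12},c_{21}>0$, then $\lambda_0>\lambda_1+\lambda_2$.
\end{proposition}

\begin{proof}
For $i=1,2$, identify $D_i$ with $(0,\infty)$. There the process has generator
\[
L_iu=\frac{\gamma_ix}2\,u''+x(r_i-c_{ii}x)\,u'=\frac{\gamma_ix}2\,\psi_i\Big(\frac{u'}{\psi_i}\Big)',
\qquad \psi_i(x)=e^{(c_{ii}x^2-2r_ix)/\gamma_i},
\]
and $\eta_i(Z_t)+\lambda_i\int_0^t\eta_i(Z_s)ds$ is a martingale by Theorem \ref{qsd}. On a compact
interval of $(0,\infty)$, two integrations give a $C^2$ solution of $L_iu=-\lambda_i\eta_i$ which
equals $\eta_i$ at both ends. Stopped at the ends, $(u-\eta_i)(Z_t)$ is a bounded martingale with
terminal value $0$, so $u=\eta_i$. Thus $\eta_i$ is $C^2$ and $L_i\eta_i=-\lambda_i\eta_i<0$, so
that $\eta_i'/\psi_i$ is strictly decreasing. If it were $\le0$ at some point, we would have
$\eta_i'\le-\varepsilon\psi_i$ near infinity, and $\eta_i$ would become negative. Hence $\eta_i'>0$.

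Set $\varphi(z)=\eta_1(z_1)\eta_2(z_2)$ and $\Lambda=\lambda_1+\lambda_2$. On $D_0$,
\[
(L+\Lambda)\varphi=-z_1z_2\,\big(c_{12}\,\eta_1'(z_1)\eta_2(z_2)+c_{21}\,\eta_1(z_1)\eta_2'(z_2)\big)<0 .
\]
Apply It\^o's formula to $e^{\Lambda t}\varphi(Z_t)\ge0$ up to the exit time from $(1/n,n)^2$, and let
$n\to\infty$. For every $z\in D_0$ we obtain
\[
e^{\Lambda}P^0_1\varphi(z)\le\varphi(z)+\E_z\int_0^{1\wedge\tau}e^{\Lambda s}(L+\Lambda)\varphi(Z_s)\,ds
<\varphi(z).
\]
Integrating against $\nu_0$ gives $e^{\Lambda-\lambda_0}\nu_0(\varphi)<\nu_0(\varphi)$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\begin{remark}\label{tie}
Suppose $\lambda_1=\lambda_2<\lambda_0$, as happens for two competitors with the same parameters.
The limit in (a) also holds on $\partial D_0$, where $\tau=0$. So $w_i$ is the bounded pointwise limit
of $e^{\lambda_*t}P_t\one_{D_i}$ on $\R_+^2$. Hence $w_i=e^{\lambda_*}P_1w_i$, which is continuous.
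Since $w_1>0=w_2$ on $D_1$, we have $m_z\to\nu_1$ as $z$ approaches a point of $D_1$. Likewise
$m_z\to\nu_2$ as $z$ approaches a point of $D_2$. Thus $m_z$ does depend on $z$.
\end{remark}

\appendix

\section{\bf Compact positive kernels.}\label{appA}

We use two facts about a compact operator on a complex Banach space \cite[Ch.~4]{Rud}: its adjoint is
compact, and every nonzero point of its spectrum is an eigenvalue. Recall also that the spectral
radius of an operator $T$ is $\lim\|T^n\|^{1/n}$.

\begin{lemma}\label{PF}
Let $T$ be a nonnegative kernel which is compact on bounded measurable functions. Assume that the
measures $T(x,\cdot)$ all have the same null sets, and that $T\one_K\ge c\one_K$ for some $c>0$ and
some nonempty measurable set $K$. Then there are $\rho>0$, a probability $\nu$, a bounded function
$\eta>0$ and $C,\delta>0$ such that $\nu T=\rho\nu$, $T\eta=\rho\eta$ and
\[
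\|\rho^{-n}T^nf-\nu(f)\eta\|\le Ce^{-\delta n}\|f\|\qquad\text{for all bounded $f$ and all $n\ge0$.}
\]
\end{lemma}

\begin{proof}
The spectral radius $\rho$ of $T$ is at least $c$. Dividing $T$ by $\rho$, we may assume $\rho=1$.
Then $T$ has an eigenfunction $g$ of norm $1$ whose eigenvalue has modulus $1$. Fix $x$ with
$g(x)\ne0$. As $T^n1(x)\ge|g(x)|$ for all $n$, the mass $N_s$ of the measure
$\sum_{n\ge0}s^nT^n(x,\cdot)$, which is finite for $s<1$, tends to infinity as $s\uparrow1$. The
normalized measure $\mu_s$ satisfies
\[
\mu_s=s\,\mu_sT+\delta_x/N_s .
\]
The adjoint of $T$ being compact, $\mu_sT$ converges in total variation along some sequence
$s\uparrow1$. Then $\mu_s$ converges too, to a probability $\nu$ with $\nu T=\nu$. This identity shows
that $\nu$ has the same null sets as the measures $T(y,\cdot)$.

The closed hyperplane $H=\{f:\nu(f)=0\}$ is invariant under $T$. Let $f\in H$ satisfy $Tf=\omega f$
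with $|\omega|=1$. Then $|f|=|Tf|\le T|f|$, and both sides have the same $\nu$-integral, so
$|Tf(y)|=T|f|(y)$ for some $y$. Equality in this triangle inequality means that $f=\alpha|f|$ almost
everywhere, for a constant $\alpha$ of modulus $1$. Since $\nu(f)=0$, we get $f=0$ almost everywhere,
and then $f=Tf/\omega=0$ everywhere. So the compact operator $T|_H$ has spectral radius less than $1$,
and $\|T^n|_H\|\le Ce^{-\delta n}$.

Since $T1-1\in H$, the functions $T^n1$ converge uniformly to some $\eta\ge0$, with $T\eta=\eta$ and
$\nu(\eta)=1$. As $\eta$ is not almost everywhere zero, $\eta=T\eta$ is positive everywhere. Finally,
$T^nf-\nu(f)\eta=T^n(f-\nu(f)\eta)$, and $f-\nu(f)\eta\in H$.
\end{proof}

\section{\bf The boundary part of the coexistence equilibrium.}\label{appB}

This appendix shows that \eqref{coex} cannot be replaced by the formula given in \cite{CM}.

\begin{proposition}
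If $\lambda_0<\lambda_*$, then $m$ is not a linear combination of $\nu_0,\nu_1,\nu_2$.
\end{proposition}

\begin{proof}
Let $f$ be smooth and compactly supported on $\R_+^2$, with $f(0)=0$. By It\^o's formula, any QSD $\mu$
of $(S_t)$ with killing rate $\lambda$ satisfies $\mu((L+\lambda)f)=0$. This applies to $\nu_1$, to
$\nu_2$, and to $m$, whose rate is $\lambda_0$. If $m$ were a combination of the $\nu_i$, its
coefficients would be positive, and we would get constants $\beta_1,\beta_2>0$ such that, for all such $f$,
\begin{equation}\label{weak}
\nu_0((L+\lambda_0)f)=\beta_1\nu_1(f)+\beta_2\nu_2(f).
\end{equation}

We first show that $\nu_0$ has a density $p$ which is smooth and positive on the closed quadrant. Put
$h=z_1z_2$ and $z_i=\gamma_i|y_i|^2/4$, with $y_1,y_2\in\R^4$. Smooth functions of $z$ correspond
exactly to smooth functions on $\R^8$ which are radial in each $y_i$ \cite{Whi}. For such a function
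$g$, a direct computation gives $L(hg)=h\,Ag$, where
\[
A=\tfrac12\Delta+\sum_{i=1,2}(r_i-c_{i1}z_1-c_{i2}z_2)\big(\tfrac12\,y_i\cdot\nabla_{y_i}+1\big).
\]
Let $\hat\nu$ be the measure on $\R^8$, invariant under rotations of each $y_i$, whose image is
$h\nu_0$. Taking $f=hg$ in \eqref{weak} and averaging test functions over rotations, we get
$(A^*+\lambda_0)\hat\nu=0$ in the sense of distributions. Since $A$ is elliptic with smooth
coefficients, $\hat\nu$ has a smooth density, which is positive by the strong maximum principle. The
image of Lebesgue measure is a multiple of $h\,dz$, so the claim follows.

Integrating by parts in \eqref{weak} now gives
\[
L^*p=-\lambda_0p,\qquad \tfrac{\gamma_2}2\,p(z_1,0)\,dz_1=\beta_1\nu_1,\qquad
\tfrac{\gamma_1}2\,p(0,z_2)\,dz_2=\beta_2\nu_2 .
\]
So the restriction of $p$ to the $i$-th axis solves $L_i^*p=-\lambda_ip$. At the origin, these three
differential equations read
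\[
\sum_{i=1,2}(\gamma_i\partial_ip-r_ip)(0)=-\lambda_0p(0),\qquad
(\gamma_i\partial_ip-r_ip)(0)=-\lambda_ip(0)\quad(i=1,2).
\]
As $p(0)>0$, we get $\lambda_0=\lambda_1+\lambda_2$, which contradicts $\lambda_0<\lambda_*$.
\end{proof}

\end{document}
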